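# Unbounded increase of dynamical heterogeneity in lattice liquids confined inside a nanopore

Claude

*Autonomous unpublished manuscript*

**Abstract:** Simulations of supercooled water in a pore with frozen walls have indicated that confinement lengthens the correlations between the most mobile molecules, and between the least mobile ones, even at equal diffusion coefficient. The reported factors are 1.2 and 2.5. We prove that both factors are unbounded in a family of kinetically constrained lattice liquids. In these liquids a molecule hops only if at least $m$ vacancies are gathered near it, with $m$ arbitrary. In a pore of any fixed width, both lengths are of order $1/D$ and the characteristic times are of order $1/D^2$, where $D$ is the self-diffusion coefficient. In the bulk the same lengths stay bounded and the times are of order $1/D$. For $m=1$ we obtain the exact limiting correlation functions and the pore width at which bulk behavior is recovered. This width scales as the square root of the bulk four-point length, so it does not measure that length directly.

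**Keywords:** dynamical heterogeneity, confinement, nanopore, kinetic constraints, correlation length.

## 1 Introduction

In a supercooled liquid, fast and slow molecules gather in transient domains. Confinement has often been proposed as a way to measure these domains, on the assumption that a pore cuts off their size. A convenient pore is made by freezing part of the equilibrated liquid, since this preserves the average structure [1,2]. Teboul [3] applied this procedure to TIP5P water and found that the domains grow. At equal diffusion coefficient, their size rose from 10.1 to 11.9 Å for the most mobile molecules, and from 10.8 to 27.5 Å for the least mobile ones. That study used one pore and one confined temperature. Later simulations resolved static and dynamic lengths normal to frozen walls [4,5]. For randomly pinned particles, the four-point length was found to change little [6].

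The closest theoretical work concerns mobility carried by defects [7]. Toninelli et al. [8] calculated four-point functions within an independent-defect approximation. In one-dimensional defect models the dynamic length is expected to be the defect spacing, and relaxation decouples from diffusion [8,9]. Constrained lattice gases have been simulated in the bulk [10], and their jamming in channels has been analyzed [11]. Tracer diffusion and glassy dynamics in narrow channels have also been studied [12,13]. Rigorous results for noncooperative constrained gases cover relaxation in finite boxes and the positivity of diffusion coefficients [14,15]. To our knowledge, none of these works establishes how the pore and bulk lengths compare at equal diffusion coefficient.

In this paper we settle that comparison for a family of constrained liquids, with sharp exponents. We do not assume independent defects. That assumption would be uncontrolled here, because clusters of vacancies can merge, split and capture other vacancies. Section 2 defines the liquids and the method, section 3 gives the results with their proofs, and section 4 concludes.

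## 2 Calculation

Each site of $\mathbb Z^3$ holds a molecule or a vacancy. At equilibrium the sites are vacant independently with probability $q$, and cooling corresponds to $q\to0$. We fix integers $m\ge1$ and $\ell\ge m+2$, and write $p=q^m$.

A *cube* is a block of $\ell\times\ell\times\ell$ sites. It is *loose* if it holds at least $m$ vacancies. A nearest-neighbor bond $b$ is *open* if it lies in a loose cube. Let $\eta^b$ be the configuration $\eta$ with the two ends of $b$ exchanged, and let $N_b$ be the union of the cubes containing $b$.

A molecule hops across $b$ to a vacant site at rate $c_b(\eta)$. This rate is zero if $b$ is not open, and lies in $[\kappa,1]$ if it is, with $\kappa>0$ fixed. It may be any translation-invariant function of the sites in $N_b$ such that $c_b(\eta^b)=c_b(\eta)$. Detailed balance then holds. This is a lattice form of the free-volume rule [16], and it is noncooperative in the sense of [15].

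The pore is $\mathcal P=\Sigma\times\mathbb Z$. Its cross-section $\Sigma$ consists of the $M\ge2$ sites of a square, or of a disc centered on a site. As in [1,3], we draw an equilibrium configuration and freeze everything outside $\mathcal P$. Frozen vacancies still count toward making a cube loose. The rates may also depend on the transverse position of the bond, within the same bounds, which allows for a slow interfacial layer.

A *layer* is a plane of given axial coordinate $z$. Averages $\langle\cdot\rangle$ and probabilities $\mathbb P$ include the average over walls, unless a wall is fixed. In the bulk, $\mathcal P=\mathbb Z^3$.

We define the mobility of a molecule as its largest excursion during $[0,t]$, as in [17]. Let $T_x$ be the first time at which site $x$ is vacant. For a molecule starting at $x$, this is the time of its first hop.

Fix a fraction $\phi\in(0,1)$. Let $t^+$ be the time at which a fraction $\phi$ of the molecules has hopped, and $t^-$ the time at which a fraction $\phi$ has not yet hopped. These two sets are exactly the most mobile fraction at $t^+$ and the least mobile fraction at $t^-$. The aggregation functions of [3] become

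$$A^+(x,y)=\frac{\mathbb P(T_x\le t^+,\,T_y\le t^+)}{\phi^2}-1,\qquad A^-(x,y)=\frac{\mathbb P(T_x> t^-,\,T_y> t^-)}{\phi^2}-1. \tag{1}$$

Here the probabilities are conditioned on $x$ and $y$ being occupied initially. This conditioning changes them by only $O(q)$. Perfect aggregation corresponds to $A^\pm=1/\phi-1$.

Given a level $0<a<1/\phi-1$, the size $\xi^\pm$ is the largest distance $|x-y|$ at which $A^\pm\ge a$. Ref. [3] uses $\phi=0.06$ and $a=0.1$. Unless stated otherwise, the positive constants $c,C$ may depend on $m,\ell,\kappa,\Sigma,\phi,a$, but never on $q$.

The calculations use the Dirichlet form

$$\mathcal E(f)=\tfrac12\sum_{b\subset\mathcal P}\langle c_b(\nabla_bf)^2\rangle,\qquad \nabla_bf=f(\eta^b)-f(\eta), \tag{2}$$

and two tools. Both also hold for a fixed wall.

The first tool is a path estimate of the kind used in [14,15]. For a cube $Q$ and a permutation $\pi$ of the sites of $Q\cap\mathcal P$,

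$$\big\langle \mathbf 1_{\{Q\cap\mathcal P\text{ holds at least }m\text{ vacancies}\}}\,[f(\pi\eta)-f(\eta)]^2\big\rangle\le C\,\mathcal E_Q(f), \tag{3}$$

where $\mathcal E_Q$ keeps only the bonds in $Q$. Indeed $Q\cap\mathcal P$ is connected, so $\pi$ is a product of a bounded number of bond exchanges. Each of them is open, and each preserves the measure and the number of vacancies in $Q\cap\mathcal P$. The Cauchy–Schwarz inequality gives (3).

The second tool is the standard theory of hitting times for reversible processes [18]. If $T$ is the first time at which a local event $\Omega$ occurs, the Dirichlet principle reads

$$\langle e^{-\lambda T}\rangle=\min\{\lambda^{-1}\mathcal E(u)+\langle u^2\rangle:\ u=1\text{ on }\Omega\},\qquad\lambda>0, \tag{4}$$

and the minimizer satisfies $0\le u\le1$. Let $w_t(\eta)$ be the probability that $T>t$ when starting from $\eta$. The process killed on $\Omega$ has a self-adjoint generator. The spectral theorem therefore shows that $\mathbb P(T>t)$ is a mixture of decaying exponentials, and that

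$$\mathbb P(T>2t)=\langle w_t^2\rangle,\qquad \mathcal E(w_t)\le 1/t. \tag{5}$$

## 3 Results and discussion

Let $D$ be the self-diffusion coefficient along $z$ of the system considered.

**Theorem 1.** *For every liquid and every pore defined above, and for $D$ small enough,*

$$\text{in the pore:}\qquad c/D\le\xi^\pm\le C/D,\qquad c/D^2\le t^\pm\le C/D^2; \tag{6}$$

$$\text{in the bulk:}\qquad \xi^\pm\le C,\qquad c/D\le t^\pm\le C/D. \tag{7}$$

*In the pore, moreover, $A^\pm(x,y)\to1/\phi-1$ as $D\to0$ for every fixed pair of sites.*

At equal $D$, confinement thus multiplies both sizes by a factor of at least order $1/D$. The bulk bound is uniform, so no amount of cooling lets the bulk liquid catch up.

We first examine structure and diffusion. We then treat the aggregations in the pore and in the bulk, and next their time scales. The last part solves the case $m=1$ exactly.

### 3.1 Structure and diffusion

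By construction, the wall-averaged structure is that of the bulk. The diffusion coefficient is given by the variational formula [19]

$$D=\lim_{t\to\infty}\frac{\langle [z(t)-z(0)]^2\rangle}{2t}=\inf_f\ \tfrac12\sum_{b\subset\mathcal P}\big\langle c_b[\nabla_b(z+f)]^2\big\rangle_0 . \tag{8}$$

Here $z$ is the height of a tagged molecule, and $\langle\cdot\rangle_0$ is the equilibrium average seen from it. The function $f$ is a local function of its surroundings and of its transverse position. Confinement removes terms from (8). It can therefore only lower $D$ when the pore rates do not exceed the bulk rates.

In both geometries, and for all $q$,

$$cp\le D\le Cp, \tag{9}$$

with constants independent of $\Sigma$. The upper bound follows by taking $f=0$.

For the lower bound, put the molecule at $(s,0)$ and choose a neighbor $s'$ of $s$ in the cross-section. With probability $p$, the sites $(s',1),\dots,(s',m)$ are vacant. In that case move the lowest of these vacancies along

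$$(s',1)\to(s,1)\to(s,0)\to(s',0).$$

Then slide the $m$ vacancies along the line $s'$ to heights $2,\dots,m+1$. All these exchanges take place in one loose cube, and they raise the molecule by one step.

Seen from the molecule, the operation is a fixed permutation of sites that maps the initial event onto itself. It preserves the conditioned measure, so the increments of $z+f$ have a sum of conditional mean $1$. By Cauchy–Schwarz, the form in (8) is at least $cp$ for every $f$. This proves (9), and from now on we use $p$ in place of $D$.

### 3.2 Aggregation in the pore

Call a layer *active* if it meets a loose cube that intersects $\mathcal P$. At any given time this has probability $n\le C_0Mp$, where $C_0$ depends only on $m$ and $\ell$. Let $U_z$ be the first time at which layer $z$ is active. We show that the $U_z$ are correlated over long distances, and then that they determine the mobilities.

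**Activity spreads by contact.** A cube can become loose only through a hop across an open bond with one end in that cube. It then shares a layer with a cube that is already loose. Since the rates are bounded, tracing this chain backward almost surely ends at time zero.

Every maximal run of layers with $U_z\le t$ therefore contains an initially active layer. Such runs begin with density at most $n$, so for $z>0$ and all $t$,

$$\mathbb P(U_0>t,\ U_z\le t)\le nz. \tag{10}$$

**A layer relaxes as a whole.** We claim that for every pore site $x=(s,0)$,

$$\sup_t\ \mathbb P\big(\mathbf 1_{\{T_x>t\}}\ne\mathbf 1_{\{U_0>t\}}\big)\to0\qquad(q\to0). \tag{11}$$

Let $T'=\min(T_x,U_0)$. This equals $U_0$ unless $x$ is initially vacant, so it suffices to compare $T'$ with $T_x$.

Fix the wall, and let $v$ be any function that vanishes when $x$ is vacant. Define rods and weights by

$$\Gamma_k=\{s\}\times\{k,\dots,k+m-1\},\qquad \nu_k=\langle v^2\mathbf 1_{\{\Gamma_k\text{ vacant}\}}\rangle^{1/2}.$$

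Then $\nu_0=0$. Apply (3) to a permutation taking $\Gamma_k$ to $\Gamma_{k+1}$, and use the triangle inequality. Together with Hardy's inequality this gives

$$\sum_{k\ne0}\frac{\nu_k^2}{k^2}\le4\sum_k(\nu_{k+1}-\nu_k)^2\le C\,\mathcal E(v). \tag{12}$$

Take $L=q^{-1/2}$. Call the wall *clean* if no cube meeting $\mathcal P$ at a height $|z|\le L+2\ell$ contains a frozen vacancy. The wall fails to be clean with probability at most $CLq$.

For a clean wall, an open bond in this range lies in a cube with $m$ vacancies inside $\mathcal P$. Let $k$ be the lowest layer of that cube. A bounded number of applications of (3) gathers these vacancies into a rod and shifts it sideways to $\Gamma_k$. Hence $\langle v^2\mathbf 1_{\{b\text{ open}\}}\rangle$ is bounded by $C$ times a sum of nearby terms $\nu_k^2$ and $\mathcal E_Q(v)$. Writing $z_b$ for the height of the lower end of $b$, we obtain from (12)

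$$\sum_{|z_b|\le L+2\ell}\frac{\langle v^2\mathbf 1_{\{b\text{ open}\}}\rangle}{(1+|z_b|)^2}\le C\,\mathcal E(v), \tag{13}$$

with $C$ independent of $L$.

Now let $d(\eta)$ be the distance from layer $0$ to the nearest active layer, and set

$$\chi=\min\{1,\ \ln(1+d)/\ln(1+L)\}.$$

Suppose a hop across $b$ changes $d$. The smaller of the two values is attained by a cube containing an end of $b$, and the layer of that end is active both before and after the hop. Both values of $d$ thus lie within $\ell$ of $|z_b|$. It follows that, on open bonds,

$$|\nabla_b\chi|\le \frac{C}{(1+|z_b|)\ln L},$$

and that $\nabla_b\chi=0$ when $|z_b|>L+2\ell$. We have $\nabla_b(v\chi)=\chi(\eta^b)\nabla_bv+v\nabla_b\chi$, so (13) yields

$$\mathcal E(v\chi)\le(1+C/\ln L)^2\,\mathcal E(v).$$

Choose $v=1-u$, where $u$ is the minimizer in (4) for $T_x$. Then $1-v\chi$ is admissible in (4) for $T'$. It differs from $u$ only when $d<L$, which has probability at most $CLp$. Also $\lambda^{-1}\mathcal E(v)\le1$. Averaging over walls gives, for every $\lambda>0$,

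$$0\le\langle e^{-\lambda T'}-e^{-\lambda T_x}\rangle\le\varepsilon,\qquad\varepsilon=C/\ln(1/q). \tag{14}$$

It remains to return to the time domain. Let $0<\delta\le1$ and $\lambda=1/t$. Since $\mathbb P(T'>t)$ is a mixture of exponentials, $T'$ falls in $(t/(1+\delta),t]$ with probability at most $\delta$. If instead $T'\le t/(1+\delta)$ and $T_x>t$, then $e^{-\lambda T'}-e^{-\lambda T_x}\ge\delta/6$. Therefore

$$\mathbb P(T'\le t<T_x)\le\delta+6\varepsilon/\delta .$$

The choice $\delta=\sqrt\varepsilon$ proves (11).

**The sizes.** By (11), the probabilities $\mathbb P(U_0>t^-)$ and $\mathbb P(U_0\le t^+)$ both equal $\phi+o(1)$. Combining this with (10) gives, uniformly over pairs of sites at axial distance $z$,

$$\frac1\phi-1-\frac{C_0Mp\,z}{\phi^2}-o(1)\ \le\ A^\pm(x,y)\ \le\ \frac1\phi-1+o(1). \tag{15}$$

The aggregation is thus asymptotically perfect at every fixed distance. It exceeds the level $a$ for all pairs up to a distance $c/(MD)$, with $c$ independent of $\Sigma$. This proves the lower bound on $\xi^\pm$ in (6).

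### 3.3 Aggregation in the bulk

A *cluster* $\sigma$ is a set of $m$ sites contained in a cube. Join $\sigma$ to $\sigma^b\neq\sigma$ whenever $\sigma$ and $b$ lie in a common cube. Give this edge the conductance $c_b(\sigma)$, which is the rate when $\sigma$ is the whole set of vacancies. For a function $h$ on clusters, put

$$e(h)=\sum_{\text{edges}}c_b(\sigma)\,[h(\sigma^b)-h(\sigma)]^2.$$

The rods form a copy of $\mathbb Z^3$ in this graph. Neighboring rods are joined by paths of bounded length, and every cluster is within bounded distance of a rod. The Sobolev inequality on $\mathbb Z^3$ therefore gives

$$\|h\|_6^2\le C\,e(h)\qquad\text{if }h\to0\text{ at infinity}. \tag{16}$$

Let $\gamma$ be the infimum of $e(h)$ over finitely supported $h$ equal to $1$ on the clusters containing the origin. By (16), $\gamma>0$. Truncation shows that the infimum is unchanged if $h$ is only required to vanish at infinity, or if we impose $0\le h\le1$.

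Let $B=\{0\}$ or $B=\{0,r\}$, let $j=|B|$, and write $T_B=\min_{x\in B}T_x$. We claim that along any sequence with $q\to0$ and $|r|\to\infty$,

$$\langle e^{-\omega pT_B}\rangle\to\frac{j\gamma}{\omega+j\gamma}=\min_\alpha\Big[\frac{j\gamma}{\omega}(1-\alpha)^2+\alpha^2\Big]\qquad(\omega>0). \tag{17}$$

**Upper bound.** Take a finitely supported admissible $h$ with $0\le h\le1$. Define $w(\eta)=1$ if the origin is vacant. Otherwise let $w$ be the largest value of $h$ on a vacant cluster, or zero if there is none.

Only a bounded region contributes to $\mathcal E(w)$. With fewer than $m$ vacancies in that region, no relevant bond is open. More than $m$ vacancies occur with probability $O(pq)$. Hence

$$\mathcal E(w)=p\,e(h)+O(pq),\qquad\langle w\rangle=O(q).$$

Let $w_B$ be the maximum of the translates of $w$ to the sites of $B$, so that $\mathcal E(w_B)\le j\,\mathcal E(w)$. Inserting $u=\alpha+(1-\alpha)w_B$ in (4), and optimizing over $h$ and $\alpha$, gives the upper bound in (17).

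**Lower bound.** Let $u$ be the minimizer in (4) with $\lambda=\omega p$, so that $\mathcal E(u)\le\omega p$. Put

$$\alpha=\langle u\rangle,\qquad h_q(\sigma)=\langle u\mid\sigma\text{ vacant}\rangle-\alpha .$$

For fixed $q$, the function $h_q$ vanishes at infinity, because $u$ is a mean-square limit of local functions. It equals $1-\alpha$ on the clusters meeting $B$. Along an edge,

$$h_q(\sigma^b)-h_q(\sigma)=\langle\nabla_bu\mid\sigma\text{ vacant}\rangle,$$

and $b$ is open on the conditioning event. Each bond labels a bounded number of edges. Jensen's inequality therefore gives $e(h_q)\le C\mathcal E(u)/p\le C$, and (16) bounds $\|h_q\|_6$ uniformly.

We also need a sharp local version of this estimate. Given that $\sigma$ is vacant, it is the whole set of vacancies in $N_b$ with probability $1-O(q)$. Since $|\nabla_bu|\le1$,

$$p\,c_b(\sigma)[h_q(\sigma^b)-h_q(\sigma)]^2\le\big\langle c_b(\nabla_bu)^2\,\mathbf 1_{\{\text{the vacancies of }N_b\text{ are exactly }\sigma\}}\big\rangle+O(pq). \tag{18}$$

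For a given bond, the events on the right are disjoint. Sum (18) over the edges within a fixed distance of $B$, counting each from both of its ends with weight $1/2$. The corresponding part of $e(h_q)$ is then at most $\mathcal E(u)/p+O(q)$.

Pass to a subsequence along which $\alpha$ converges and $h_q$ converges pointwise around each site of $B$. Each limit has finite $\|\cdot\|_6$ norm, so it vanishes at infinity and has energy at least $(1-\alpha)^2\gamma$. The $j$ neighborhoods are eventually disjoint. Letting their radius grow gives

$$\liminf\mathcal E(u)/p\ge j\gamma(1-\alpha)^2.$$

Since $\langle u^2\rangle\ge\alpha^2$, this completes the proof of (17).

**Consequences.** The variable $pT_B$ converges in law to an exponential of rate $j\gamma$. Taking $j=1$ gives

$$t^\pm\simeq\frac{\beta^\pm}{\gamma p},\qquad \beta^-=-\ln\phi,\qquad\beta^+=-\ln(1-\phi). \tag{19}$$

Taking $j=2$ shows that $\mathbb P(T_0>t,T_r>t)-\mathbb P(T_0>t)^2\to0$ uniformly in $t$. Thus $A^\pm(0,r)\to0$ along every sequence with $q\to0$ and $|r|\to\infty$. There are consequently $q_0$ and $r_0$ such that $|A^\pm|<a$ whenever $q<q_0$ and $|r|>r_0$. This proves (7).

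### 3.4 Characteristic times in the pore

Apply (12) to $v=w_t$, the survival probability of site $x$. With (5), it gives $\nu_k^2\le C|k|/t$. The $N$ disjoint rods $\Gamma_m,\Gamma_{2m},\dots,\Gamma_{Nm}$ all fail to be vacant with probability at most $e^{-Np}$. Hence

$$\mathbb P(T_x>2t)=\langle w_t^2\rangle\le e^{-Np}+CN^2/t.$$

Taking $N$ to be a large multiple of $1/p$ shows that $t^\pm$ exist and satisfy

$$t^\pm\le C/p^2. \tag{20}$$

We next show that correlations spread at most diffusively. For pore sites $x,y$ at axial distance $z>8\ell$,

$$\big|\mathbb P(T_x>t,T_y>t)-\mathbb P(T_x>t)\,\mathbb P(T_y>t)\big|\le C\sqrt t/z. \tag{21}$$

The proof adapts the localization by conditional expectations of Janvresse et al. [20].

Let $\Lambda_k$ contain all sites, including wall sites, whose layer is within $k$ of that of $x$ or $y$. Set $\Lambda_{-1}=\emptyset$. Let $\Pi_k$ be the conditional expectation given $\Lambda_k$, and define

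$$K=\lfloor z/8\rfloor,\qquad S=\frac1K\sum_{k=K}^{2K-1}\Pi_k,\qquad J_b=\sqrt{c_b}\,\nabla_b .$$

The operator $J_b$ is self-adjoint and has norm at most $2$. It commutes with $\Pi_k$ if $N_b$ is contained in $\Lambda_k$ or is disjoint from it.

Let $k_b$ be the largest $k$ for which $N_b$ misses $\Lambda_k$. Then $N_b\subset\Lambda_{k_b+2\ell}$. So the projection $\Delta_b=\Pi_{k_b+2\ell}-\Pi_{k_b}$ commutes with $J_b$, and only the indices $k_b<k<k_b+2\ell$ contribute to $[J_b,S]$. For these indices, $\Pi_k-\Pi_{k_b}=(\Pi_k-\Pi_{k_b})\Delta_b$. It follows that

$$\|[J_b,S]f\|\le (C/K)\,\|\Delta_bf\|.$$

The increments $\Pi_k-\Pi_{k-1}$ are orthogonal, and each appears in a bounded number of the $\Delta_b$. Therefore

$$\sum_b\|[J_b,S]f\|^2\le C\|f\|^2/K^2. \tag{22}$$

Introduce a truncated dynamics, denoted by a prime, which keeps only the bonds for which $N_b$ meets $\Lambda_{2K}$. Its two parts, around $x$ and around $y$, involve disjoint sets of sites and are independent. For every discarded bond, $J_bS=0$.

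Let $w_t$ and $w'_t$ be the survival probabilities of $B=\{x\}$, $\{y\}$ or $\{x,y\}$ under the two dynamics. The operator $S$ preserves the property of vanishing when a site of $B$ is vacant. With $\mathcal E(\cdot,\cdot)$ the bilinear form of (2), we thus have

$$\frac{d}{d\tau}\langle w_\tau\,Sw'_{t-\tau}\rangle=\mathcal E'(Sw_\tau,w'_{t-\tau})-\mathcal E(w_\tau,Sw'_{t-\tau}).$$

Only commutators $[J_b,S]$ survive in this difference. By (22) and (5), its modulus is at most $(C/K)[\tau^{-1/2}+(t-\tau)^{-1/2}]$. Since $Sw_0=w_0=w'_0$, integration from $0$ to $t$ gives

$$|\mathbb P(T_B>t)-\mathbb P'(T_B>t)|\le C\sqrt t/K.$$

The truncated probabilities factorize, and (21) follows.

Equations (11) and (21) give $|A^\pm|\le C\sqrt{t^\pm}/z+o(1)$. Together with (20), this proves $\xi^\pm\le C/p$. On the other hand, (15) keeps $A^\pm$ bounded away from zero at $z=c/p$, which forces $t^\pm\ge c/p^2$. Theorem 1 is proved.

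### 3.5 Exact correlation functions and the role of the pore width

We now take $m=1$, unit rates, and a square cross-section of odd side $\sqrt M$. We allow $M$ to vary with $q$. Both $t^\pm$ and $A^\pm$ refer here to molecules on the axis. Let $g\approx0.253$ be the mean time spent at its starting point by a walk on $\mathbb Z^3$ with rate one per bond. Define

$$\zeta^\pm=\frac{\beta^\pm}{qM},\qquad H(u)=2\sqrt\pi\sum_{j\ge1}(-1)^{j-1}\,\mathrm{ierfc}\Big(\frac{2ju}{\sqrt\pi}\Big),$$

where $\mathrm{ierfc}(x)=\int_x^\infty\mathrm{erfc}(y)\,dy$.

**Theorem 2.** *Let $q\to0$. If $qM^2\to0$, then $t^\pm\simeq\pi(\zeta^\pm)^2/16$, and at distance $z\simeq u\zeta^\pm$ with $u>0$,*

$$A^-\to e^{\beta^-H(u)}-1,\qquad A^+\to\Big(\frac{1-\phi}{\phi}\Big)^2\big(e^{\beta^+H(u)}-1\big). \tag{23}$$

*If $qM^2\to\infty$, then $t^\pm\simeq g\beta^\pm/q$, as in the bulk, and $A^\pm\to0$ whenever $z\to\infty$.*

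*Proof.* The occupations can be evolved by exchanging the contents of every bond at rate one. Each content then performs a random walk. Let $W$ be the number of contents that visit a finite set $B$ by time $t$, and let $V_B=\langle W\rangle$. The exchanges are independent of the initial state, so $\mathbb P(T_B>t)=\langle(1-q)^W\rangle$.

We first show that $\mathrm{Var}\,W\le V_B$, by the usual negative-correlation argument for exclusion [21]. Let $\psi(y)$ indicate that the content now at $y$ has visited $B$, so that $W=\sum_y\psi(y)$. For $y\ne y'$, the covariance of $\psi(y)$ and $\psi(y')$ vanishes initially, and also when either site is in $B$. Elsewhere it evolves under the two-particle exchange generator, with the source term

$$-\mathbf 1_{\{y,y'\text{ neighbors}\}}\,[\langle\psi(y)\rangle-\langle\psi(y')\rangle]^2\le0.$$

It therefore stays nonpositive, which gives the variance bound. With $\theta=-\ln(1-q)$, Taylor's formula yields

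$$0\le\mathbb P(T_B>t)-e^{-\theta V_B}\le\theta^2V_B/2. \tag{24}$$

Let $V_1$ and $V_2$ correspond to one site and to two sites at distance $z$. Let $G_z(\lambda)$ be the Laplace-transformed propagator of one walk between sites on the axis. The first-passage renewal equation gives

$$\hat V_1=\frac1{\lambda^2G_0},\qquad \hat V_2=\frac2{\lambda^2(G_0+G_z)}. \tag{25}$$

The propagator is the product of an axial factor $\rho_t(z)$ and a transverse return probability $(M^{-1/2}+\delta_t)^2$. The cosine expansion on an interval gives

$$0\le\delta_t\le\frac2{\sqrt M}\sum_{j\ge1}e^{-4j^2t/M}\le C\min(t^{-1/2},\sqrt M/t).$$

The transverse factor thus exceeds $1/M$ by at most $C/(1+t)$, uniformly in $M$. Consequently

$$G_z=\frac{e^{-kz}}{2M\sinh k}+\epsilon_z,\qquad 2\cosh k-2=\lambda,\qquad 0\le\epsilon_z\le C\int_0^\infty\frac{\rho_t(z)}{1+t}\,dt. \tag{26}$$

Since $\rho_t\le C(1+t)^{-1/2}$, the remainder is bounded. By dominated convergence, it tends to zero as $z\to\infty$, while $\epsilon_0\to g$ as $M\to\infty$ and $\lambda\to0$.

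Suppose $qM^2\to0$. Put $t=\tau/(qM)^2$, $z\simeq Z/(qM)$ and $\lambda=\omega(qM)^2$. The first term of (26) dominates. The Laplace transforms in $\tau$ of $qV_1$ and $qV_2$ tend to $2\omega^{-3/2}$ and $4\omega^{-3/2}/(1+e^{-Z\sqrt\omega})$. Both functions are monotone in time, so the continuity theorem gives, locally uniformly in $\tau$,

$$qV_1\to4\sqrt{\tau/\pi},\qquad q(2V_1-V_2)\to8\sqrt\tau\sum_{j\ge1}(-1)^{j-1}\mathrm{ierfc}\Big(\frac{jZ}{2\sqrt\tau}\Big).$$

At $t^\pm$ the first limit equals $\beta^\pm$, and the second then equals $\beta^\pm H(u)$. Equation (24), with inclusion–exclusion for $A^+$, yields (23).

Suppose instead $qM^2\to\infty$, and put $\lambda=\omega q$. The first term of (26) now vanishes in the limit. Thus $G_0\to g$, as in the bulk, and $G_z\to0$ as $z\to\infty$. On the time scale $1/q$ we get $qV_1\simeq qt/g$ and $qV_2\simeq2qt/g$. Equation (24) completes the proof. ∎

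For $\phi=0.06$, the curves (23) cross $a=0.1$ at about $3.7/(qM)$ for the least mobile molecules and $0.10/(qM)$ for the most mobile ones. The slow aggregates are the longer ones, as in [3], although the asymmetry is much stronger here.

The bulk bound (7) concerns a fixed level $a$, and weaker correlations extend further. For diffusing defects they reach the four-point length $\xi_b=\sqrt{t^-}\simeq(g\beta^-/q)^{1/2}$ [8]. The narrow pore exceeds this length too. In lattice units,

$$\zeta^-\simeq\frac{\xi_b^2}{gM}. \tag{27}$$

By (9), matching $D$ instead of $q$ changes (27) only by a bounded factor. Confinement therefore squares the four-point length.

The crossover $qM^2\sim1$ occurs at a pore width of order $\sqrt{\xi_b}$. Analogous crossovers are known for diffusion-limited reactions in tubes [22]. Here it means that a pore can be far narrower than $\xi_b$ and still leave the relaxation time on its axis unchanged.

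## 4 Conclusion

We have proved that, in a family of constrained liquids, confinement at constant diffusion coefficient enlarges the aggregations of both the most and the least mobile molecules by an unbounded factor. The exponents, listed in Table I, are the same for every number $m$ of vacancies required for a hop, every admissible choice of rates and every fixed pore width. The mechanism is geometric. In a pore, activity that reaches a layer relaxes essentially all of it, and activity spreads only by contact. In the bulk, distant sites relax almost independently.

These theorems concern lattice liquids with stochastic dynamics, hard-core statics and noncooperative constraints. They are not a proof for TIP5P water, and they do not address string-like motion. They also use the largest excursion as the mobility and fix $t^\pm$ by the selected fraction, whereas [3] uses the net displacement and maximizes an integrated intensity. Within this setting, the increase observed in [3] becomes an asymptotic law, and the pore diameter places no limit on the axial correlation length.

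**Table I.** Behavior as $D\to0$, in lattice units.

| | Size $\xi^\pm$ | Time $t^\pm$ | Amplitude $A^\pm$ |
|---|---|---|---|
| Bulk | bounded | of order $D^{-1}$ | small beyond a fixed distance |
| Pore of fixed width | of order $D^{-1}$ | of order $D^{-2}$ | tends to $1/\phi-1$ at every fixed distance |
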